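# A trace proof of the Chen–Stiénon theorem on Lie bialgebroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Stiénon proved that two Lie algebroids in duality form a Lie bialgebroid if and only if the square of an associated Dirac operator is a function. We give a short proof from Cartan's formulas. The compatibility condition forces a certain double commutator to be a scalar. Cartan's formulas show that it has trace zero, so it vanishes.

## 1. Introduction

Let $A$ be a real or complex vector bundle of rank $n$ over an $m$-manifold $M$. Functions, vector fields and forms are taken over the same field as $A$. Suppose that $A$ and $A^*$ are both Lie algebroids. Write $d$ for the differential on $\Gamma(\wedge A^*)$, $d_*$ for the differential on $\Gamma(\wedge A)$, and $[\,,]_A$ for the Schouten bracket on $\Gamma(\wedge A)$. The pair is a *Lie bialgebroid* [MX, KS1] if
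$$
d_*[u,v]_A=[d_*u,v]_A+(-1)^{|u|-1}[u,d_*v]_A \tag{1}
$$
for all homogeneous $u,v\in\Gamma(\wedge A)$.

Fix a line bundle $N$ with $N\otimes N=\wedge^nA^*\otimes\wedge^mT^*M$, and put $S=\wedge A\otimes N$. The two algebroids define square-zero operators $P$ and $Q$ on $\Gamma(S)$, of degrees $1$ and $-1$. They are denoted $\breve d_*$ and $\breve\partial$ in [CS], and we recall them in §2. Put $D=P+Q$, and define $D_*$ in the same way with $A$ and $A^*$ exchanged.

Sections of $E=A\oplus A^*$ act on $S$ by wedge product and contraction. Following [AX], we call $D$ a *Dirac generating operator* if $D^2$ is a function and the operators $[D,g]$ and $[[D,e_1],e_2]$ are sections of $E$, for all $g\in C^\infty(M)$ and $e_1,e_2\in\Gamma(E)$.

**Theorem** (Chen–Stiénon [CS, Theorem 3.1 and Corollary 3.2]). *The following are equivalent.*

* (a) *$(A,A^*)$ is a Lie bialgebroid.*
* (b) *$D^2$ is multiplication by a function $f\in C^\infty(M)$.*
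* (c) *$D$ is a Dirac generating operator.*

*When they hold, $D_*^2=f$ as well.*

### Earlier proofs

The difficult implication is (a) ⇒ (b). Three approaches to it are known to me.

1. Chen and Stiénon choose volume forms and relate Laplacians to modular cocycles through about a dozen lemmas and propositions. They also use the self-duality of condition (1) and the Liu–Weinstein–Xu theorem [LWX] that $E$ is a Courant algebroid. Cai, Chen, Lang and Xiang [CCLX] extend this method to proto-bialgebroids.

2. Alekseev and Xu [AX] and Ševera [Š] construct a canonical generating operator for a Courant algebroid; see also [CD]. One obtains (a) ⇒ (b) by invoking [LWX] and identifying that operator with $D$.

3. Grützmann, Michel and Xu [GMX] give the most conceptual proof, following an idea of Ševera. They filter the differential operators on spinors and identify the associated graded algebra with the functions on a symplectic graded manifold. They then construct a Weyl quantization and an adjoint operation, and match solutions of $\{\Theta,\Theta\}=0$ with skew-symmetric generating operators. The theorem is recovered as an application.

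### What is new

The new contribution is the proof of (a) ⇒ (b). For $X\in\Gamma(A)$ and $\xi\in\Gamma(A^*)$, consider the operator
$$[\xi,[D^2,X]].$$
Condition (1) makes it a scalar function. A four-term expansion writes it as a Lie derivative plus a commutator of bundle endomorphisms, and both are traceless on $S$. So it is zero, and (b) follows at once.

The only outside inputs are the standard Cartan calculus of a single Lie algebroid and the representation from [ELW] that is needed to define $D$. In contrast to the first approach, there are no computations with volume forms or modular cocycles. In contrast to the second, no Courant algebroid theory is used. In contrast to the third, there are no graded manifolds, symbols, quantization maps or adjoints. The real and complex cases have the same proof.

Several ingredients are known, and I reprove them where they are needed. Formula (4) goes back to Koszul [K]. Versions of (5) appear in [G, Proposition 3.4] for Lie bialgebras and in [CS, §4]. Lemma 2 is a form of the classical tracelessness of the spin representation, which is related to the determinant normalization of spinor bundles in [AX, CD]. The computation giving (b) ⇔ (c) is due to Kosmann-Schwarzbach [KS2].

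Section 2 gives the definitions, §3 proves (a) ⇔ (b), and §4 proves the remaining assertions.

## 2. The operators

If $n=0$, then $D=0$ and there is nothing to prove. We assume $n\ge1$.

A multivector $u\in\Gamma(\wedge A)$ acts on $S$ by wedge product. A form $\xi_1\wedge\dots\wedge\xi_k\in\Gamma(\wedge A^*)$ acts by $\iota_{\xi_1}\cdots\iota_{\xi_k}$. We use the same letter for a section and its action. Brackets without a subscript are graded commutators of operators. Thus $[\xi,X]=\xi(X)$, and we have the Jacobi identity
$$[T,[U,W]]=[[T,U],W]+(-1)^{|T||U|}[U,[T,W]].$$

**Lie derivatives.** A *derivation* of the vector bundle $A$ is a linear operator $\delta$ on $\Gamma(A)$ such that $\delta(gX)=\sigma(g)X+g\,\delta X$ for some vector field $\sigma$. It acts on $\wedge A$ and $\wedge A^*$ by the Leibniz rule, and on $\wedge^mT^*M$ by the Lie derivative along $\sigma$. Hence it acts on $N\otimes N$. It also acts on $N$: if $l$ is a local frame and $\delta(l^2)=c\,l^2$, then $\delta l=\frac12c\,l$.

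Write $\hat\delta$ for the resulting operator on $\Gamma(S)$. Tensor operations preserve commutators of derivations. So does the square root, because a derivation of $N$ is determined by the one it induces on $N\otimes N$. Thus $\delta\mapsto\hat\delta$ is a Lie algebra homomorphism. The Leibniz rule gives
$$
[\hat\delta,t]=\delta t\qquad\text{for every multivector or form }t. \tag{2}
$$

Each $X\in\Gamma(A)$ gives a derivation $L_X=[X,\cdot\,]_A$ of $A$. Each $\xi\in\Gamma(A^*)$ gives a derivation $L_\xi$ of $A$, dual to $[\xi,\cdot\,]_{A^*}$.

**The operator $P$.** Evens, Lu and Weinstein [ELW] showed that, for any Lie algebroid $B$, Lie derivatives define a representation of $B$ on $\wedge^{\rm top}B\otimes\wedge^{\rm top}T^*M$, and hence on any square root of it. So $A^*$ is represented on $N$ by $\xi\mapsto L_\xi$. By definition, $P$ is the differential of $A^*$ with coefficients in $N$.

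**The operator $Q$.** The top-degree part $N'=\wedge^nA\otimes N$ of $S$ is a square root of $\wedge^nA\otimes\wedge^mT^*M$. So $A$ is represented on $N'$ by $X\mapsto L_X$. Let $P'$ be the corresponding differential on $\wedge A^*\otimes N'$. Letting forms act on $N'\subset S$ gives an isomorphism
$$J:\wedge A^*\otimes N'\to S,\qquad J(\alpha\otimes l')=\alpha\cdot l'.$$
By definition, $Q=JP'J^{-1}$. We check in §4 that the signs agree with those of [CS].

The map $J$ commutes with the action of every derivation of $A$, and it turns $\alpha\wedge{}$ into the action of $\alpha$. It turns $\iota_X$ into $X\wedge{}$, since $[X,\xi]=\xi(X)$ and $X\wedge l'=0$.

**Cartan's formulas.** The Leibniz rule and Cartan's homotopy formula for the two differentials $P$ and $P'$ therefore read
$$
[P,u]=d_*u,\qquad [P,\xi]=\hat L_\xi,\qquad [Q,\alpha]=d\alpha,\qquad [Q,X]=\hat L_X. \tag{3}
$$
Here $u$ is a multivector, $\alpha$ is a form, $X\in\Gamma(A)$ and $\xi\in\Gamma(A^*)$. Each formula involves only one of the two algebroids. Since $P^2=Q^2=0$, we have
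$$K:=D^2=[P,Q].$$

## 3. Proof that (a) ⇔ (b)

We use two facts of linear algebra.

**Lemma 1.** *An operator $T$ of degree $k\geq 0$ on $\Gamma(S)$ that graded-commutes with all multivectors is a multivector of degree $k$.*

*Proof.* Since $T$ commutes with functions, its restriction to $N$ has the form $l\mapsto w\otimes l$ with $w\in\Gamma(\wedge^kA)$. Then $T(v\otimes l)=(-1)^{k|v|}v\wedge w\otimes l=w\wedge v\otimes l$. ∎

**Lemma 2.** *If $\delta$ is a derivation of $A$ and $\hat\delta$ is $C^\infty(M)$-linear, then $\hat\delta$ has trace zero on each fibre of $S$.*

*Proof.* By (2), $\sigma=0$. So $\delta$ is an endomorphism of $A$, and it acts on $N$ by $-\frac12\operatorname{tr}\delta$. Take a basis $(e_i)$ of a fibre of $A$. The diagonal entry of $\hat\delta$ at the monomial $e_I\otimes l$, for $I\subset\{1,\dots,n\}$, is
$$\sum_{i\in I}\delta_{ii}-\tfrac12\operatorname{tr}\delta .$$
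The entries for $I$ and its complement cancel. ∎

### Step 1: the compatibility condition in terms of $K$

The Schouten bracket is given by
$$
[u,v]_A=[[u,Q],v]. \tag{4}
$$
Indeed, the right side is a graded derivation in $v$. By the Jacobi identity and $[u,v]=0$, exchanging $u$ and $v$ multiplies it by $-(-1)^{(|u|-1)(|v|-1)}$. By (2) and (3), it equals $L_Xv$ when $u=X\in\Gamma(A)$, and it vanishes when $u$ and $v$ are functions. These rules define the Schouten bracket.

Applying $[P,\cdot\,]$ to (4) gives
$$
d_*[u,v]_A=[d_*u,v]_A+(-1)^{|u|}[[u,K],v]+(-1)^{|u|-1}[u,d_*v]_A. \tag{5}
$$
So (1) holds if and only if $[[K,u],v]=0$ for all multivectors $u,v$. In particular, (b) implies (a).

### Step 2: the trace

Assume (a). By Step 1 and Lemma 1, $[K,u]$ is a multivector of the same degree as $u$. Fix $X\in\Gamma(A)$ and put $Y=[K,X]\in\Gamma(A)$. The Jacobi identity and (3) give
$$Y=[P,\hat L_X]+[Q,d_*X].$$
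Now apply $[\xi,\cdot\,]$, where $\xi\in\Gamma(A^*)$. Put $\eta=L_X\xi$ and $Z=\iota_\xi d_*X$, so that $[\xi,\hat L_X]=-\eta$ and $[\xi,d_*X]=Z$. The Jacobi identity and (3) give
$$
\xi(Y)=[\hat L_\xi,\hat L_X]+\hat L_\eta-\hat L_Z+[d\xi,d_*X]. \tag{6}
$$

The last term is an ordinary commutator of two bundle endomorphisms of $S$, so it is traceless. The first three terms sum to $\hat\delta$, where $\delta=[L_\xi,L_X]+L_\eta-L_Z$. By (6), $\hat\delta$ is $C^\infty(M)$-linear, so it is traceless by Lemma 2. Taking the trace of (6) therefore gives
$$2^n\,\xi(Y)=0 .$$
Since $\xi$ is arbitrary, $[K,X]=0$ for every $X\in\Gamma(A)$.

For a function $g$, the function $h=[K,g]$ satisfies $hX=[K,gX]=0$ for all $X$, so $h=0$. Thus $K$ commutes with all multivectors. It has degree $0$, so it is a function by Lemma 1. This proves (b). ∎

## 4. The remaining assertions

### Equivalence of (b) and (c)

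By (3), we have
$$[D,g]=d_*g+dg,\qquad [D,X+\xi]=\hat L_X+\hat L_\xi+d_*X+d\xi .$$
For any $Y\in\Gamma(A)$ and $\eta\in\Gamma(A^*)$, it follows from (2) that
$$[[D,X+\xi],Y+\eta]=(L_X+L_\xi)(Y+\eta)-\iota_\eta d_*X-\iota_Yd\xi .$$
Thus $[D,g]$ and $[[D,e_1],e_2]$ are sections of $E$ for every pair of Lie algebroids. The only remaining condition in (c) is (b).

### The dual operator

Exchanging $A$ and $A^*$ exchanges $N$ with $N'$ and $P$ with $P'$. Hence $D_*=P'+J_*PJ_*^{-1}$, where $J_*:S\to\wedge A^*\otimes N'$ is the analogue of $J$.

The map $J_*$ turns $X\wedge{}$ into $\iota_X$, and $J$ turns it back. So $JJ_*$ has degree $0$ and commutes with multivectors. On $N$ it is the constant sign $(-1)^{n(n-1)/2}$, and therefore $J_*=\pm J^{-1}$. It follows that
$$D_*=J^{-1}DJ .$$
Hence $D^2=f$ implies $D_*^2=f$. This completes the proof of the theorem. ∎

As a by-product we recover the known self-duality of the notion of a Lie bialgebroid [MX, KS1].

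### The Laplacian identity and the value of $f$

Chen and Stiénon deduce their theorem from an identity for a Laplacian. Here that identity is a consequence of the theorem.

Let $s$ be a volume form, and let $V\in\Gamma(\wedge^nA)$ and $\Omega\in\Gamma(\wedge^nA^*)$ be dual frames. These always exist locally. The modular cocycles $X_0\in\Gamma(A)$ and $\xi_0\in\Gamma(A^*)$ are defined by
$$L_\xi(\Omega\otimes s)=\xi(X_0)\,\Omega\otimes s,\qquad L_X(V\otimes s)=\xi_0(X)\,V\otimes s .$$
Trivialize $N$ by a local frame $l$ with $l^2=\pm\,\Omega\otimes s$, and trivialize $N'$ by $V\otimes l$. Then $P'=d+\frac12\xi_0\wedge{}$, and
$$P=d_*+\tfrac12X_0,\qquad Q=-\partial+\tfrac12\iota_{\xi_0},\qquad\text{where }\partial=-JdJ^{-1}.$$

These are the formulas of [CS, §3], with the same signs. To see this, note that on $k$-forms $J=(-1)^{k(k-1)/2}V^\sharp$, where $V^\sharp(\xi_1\wedge\dots\wedge\xi_k)=\iota_{\xi_k}\cdots\iota_{\xi_1}V$. So $\partial J=-Jd$ is their defining relation $(-1)^k\partial V^\sharp\alpha=-V^\sharp d\alpha$.

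**Corollary** ([CS]). *Put $\Delta=d_*\partial+\partial d_*$. On the domain of $s$ and $V$, the pair $(A,A^*)$ is a Lie bialgebroid if and only if $\Delta=\frac12(L_{X_0}+L_{\xi_0})$. In that case*
$$f=\tfrac14\,\xi_0(X_0)-\tfrac12\,\partial X_0 .$$

*Proof.* By (3), the operator $[-\partial,X_0]$ differs from $L_{X_0}$ by a function. Evaluating on $1$ shows that this function is $-\partial X_0$. Expanding $[P,Q]$ now gives
$$D^2=\Big(\tfrac12(L_{X_0}+L_{\xi_0})-\Delta\Big)+\Big(\tfrac14\,\xi_0(X_0)-\tfrac12\,\partial X_0\Big).$$
The second summand is a function. The first kills $1$, so it is a function exactly when it is zero. Now apply the theorem. ∎

**Remark.** The derivation $\delta$ of Step 2 also appears in [CS, Theorem 3.4]. There its trace on $A^*$ is computed from the Courant axioms and then compared with $\Delta$ through a chain of identities. That work is unnecessary here because we take the trace on $S$, where it vanishes whatever $\operatorname{tr}\delta$ may be.

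## References

[AX] A. Alekseev and P. Xu, *Derived brackets and Courant algebroids*, unpublished manuscript, 2001.

[CCLX] L. Cai, Z. Chen, H. Lang and M. Xiang, *Dirac generating operators of split Courant algebroids*, arXiv:2206.10091.

[CD] V. Cortés and L. David, *Generalized connections, spinors, and integrability of generalized structures on Courant algebroids*, arXiv:1905.01977.

[CS] Z. Chen and M. Stiénon, *Dirac generating operators and Manin triples*, J. London Math. Soc. (2) 79 (2009); arXiv:0803.2376.

[ELW] S. Evens, J.-H. Lu and A. Weinstein, *Transverse measures, the modular class and a cohomology pairing for Lie algebroids*, Quart. J. Math. Oxford (2) 50 (1999), 417–436.

[G] E. Getzler, *Manin pairs and topological field theory*, Ann. Physics 237 (1995); arXiv:hep-th/9309057.

[GMX] M. Grützmann, J.-P. Michel and P. Xu, *Weyl quantization of degree 2 symplectic graded manifolds*, J. Math. Pures Appl. 154 (2021); arXiv:1410.3346.

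[K] J.-L. Koszul, *Crochet de Schouten–Nijenhuis et cohomologie*, Astérisque, hors série (1985), 257–271.

[KS1] Y. Kosmann-Schwarzbach, *Exact Gerstenhaber algebras and Lie bialgebroids*, Acta Appl. Math. 41 (1995), 153–165.

[KS2] Y. Kosmann-Schwarzbach, *Quasi, twisted, and all that… in Poisson geometry and Lie algebroid theory*, in: The Breadth of Symplectic and Poisson Geometry, Progr. Math. 232, Birkhäuser, 2005, 363–389.

[LWX] Z.-J. Liu, A. Weinstein and P. Xu, *Manin triples for Lie bialgebroids*, J. Differential Geom. 45 (1997), 547–574.

[MX] K. Mackenzie and P. Xu, *Lie bialgebroids and Poisson groupoids*, Duke Math. J. 73 (1994), 415–452.

[Š] P. Ševera, *Letters to Alan Weinstein about Courant algebroids*, Letter 6, arXiv:1707.00265.
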